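\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp Bounds on the Generalization Error of Private Algorithms for Discrete Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much a private learning algorithm can overfit $N$ i.i.d.\ samples from a discrete alphabet. We introduce an inequality that compares what the output reveals about one sample with what it reveals when the other samples are known. For an alphabet of size $k$ and a loss of variance $\sigma^2$, it bounds the expected generalization error by $\sigma(1/\kappa+(N-1)/(k-1))^{-1/2}$, where $\kappa$ is an explicit constant of the privacy guarantee. We then determine, for every distribution on a countable alphabet, the largest generalization error of a private algorithm and the largest mutual information between the input and output of a permutation-invariant one. For privacy parameters up to one, the characterization is tight up to universal constants under $\epsilon$-DP and up to a factor $1+O(\mu)$ under $\mu$-GDP. In the latter case, the worst-case values over all distributions on $k$ symbols are $\sigma\sqrt{(k-1)/(N+2k/\mu^2)}$ and $\frac{k-1}{2}\log(1+\frac{N\mu^2}{2k})$, up to that factor and uniformly in $N$ and $k$.
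\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{learning} algorithm chooses a hypothesis after looking at finitely many samples, and the hypothesis is then used on data that the algorithm has never seen. The gap between its performance in these two situations is the \emph{generalization error}. This gap can only be large, on average, if the hypothesis depends strongly on the training data. The bounds of~\cite{russo,xu} make this precise in terms of mutual information.

Private algorithms limit that dependence by design. Under \emph{differential privacy} ($\epsilon$-DP)~\cite{dworkroth}, replacing one record changes the probability of any outcome by a factor of at most $e^\epsilon$. Under \emph{Gaussian differential privacy} ($\mu$-GDP)~\cite{drs}, detecting the replacement is no easier than detecting a shift of size $\mu$ in a standard Gaussian variable.

Discrete data provides a second limitation. If the algorithm ignores the order of the records, then each record is masked by the random fluctuations of the symbol counts. In this work, we show that the two effects add up like the variances of two independent noises, and that the resulting bounds are attained.

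\subsection{Related work}

Our starting point is the work of Rodr\'iguez-G\'alvez, Bassi, and Skoglund~\cite{rbs}. They consider permutation-invariant algorithms on $k$ symbols that are $\gamma$-DP with $\gamma\le2$ or $\gamma$-GDP with $\gamma\le 2/\sqrt k$. By covering the typical datasets, they obtain a mutual information bound of order $k\log(\gamma\sqrt{N\log N})$ for large $N$. For $\sigma$-sub-Gaussian losses, this gives their main result~\cite[Theorem~2]{rbs}, a generalization bound of order
\begin{equation}
\sigma\sqrt{k\log\big(\gamma\sqrt{N\log N}\big)/N}.
\label{eq:old}
\end{equation}
Recently, Liu, Shiu, Wang, and G\"und\"uz~\cite{liu} tightened the $\epsilon$-DP bounds of~\cite{rbs}, without changing their order, and derived bounds on the maximal leakage.

Other bounds use only one of the two effects. Privacy alone gives a mutual information of at most $N\epsilon^2/2$~\cite{bun}. The constant $1/8$ appears in~\cite{snj} for independent bits, and in~\cite{lampert} for the approximate max-information. The alphabet alone gives the folklore bound $\sigma\sqrt{(k-1)/N}$, by the Cauchy--Schwarz inequality. Hence, the worst-case \emph{order} $\sigma\min\{\gamma,\sqrt{k/N}\}$ follows from known arguments, and we do not claim it as new.

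Several earlier ideas enter our proofs. We work with one sample at a time, as in~\cite{bzv}, use the $\chi^2$ form of that approach (see, e.g., \cite{rbts}), and measure stability by conditioning on the remaining samples, as in~\cite{raginsky}. Our auxiliary lemma refines the single-summand case of the Dembo--Kagan--Shepp inequality~\cite{dks}. Its consequences are discrete analogues of the van Trees and Efroimovich inequalities (see~\cite{aras}). Correlating a private output with each sample is also the basis of fingerprinting arguments~\cite{buv}. Finally, Nikolov and Tang~\cite{nt} show that correlated Gaussian noise is nearly optimal for unbiased private mean estimation. We find a similar extremal property for overfitting, with the exact constant and with no unbiasedness assumption.

\subsection{Contribution and organization of the paper}

Throughout, $\gamma$ stands for the privacy parameter, $\epsilon$ or $\mu$, and
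\begin{equation}
\kappa\triangleq
\begin{cases}
\min\{k-1,\ \sinh^2(\epsilon/2)\} & \text{under $\epsilon$-DP},\\
\min\{k-1,\ (1-1/k)\,\eta(\mu)\} & \text{under $\mu$-GDP},
\end{cases}
\label{eq:kappa}
\end{equation}
where $\eta(\mu)\triangleq e^{\mu^2}\Phi(3\mu/2)-3\Phi(\mu/2)+1$. For small parameters, $\sinh^2(\epsilon/2)=\epsilon^2/4+O(\epsilon^4)$ and $\eta(\mu)=\mu^2/2+O(\mu^3)$. The first theorem gives explicit bounds for all values of the parameters.

\begin{theorem}
\label{th:explicit}
Consider $N$ i.i.d.\ samples $S$ from an alphabet of size $2\le k<\infty$, and the output $W$ of an $\epsilon$-DP or $\mu$-GDP algorithm. If the loss has variance at most $\sigma^2$ (Assumption~\ref{ass:loss}), and in particular if it is $\sigma$-sub-Gaussian, then
\begin{equation}
\big|\bE[\gen(W,S)]\big|\le\sigma\left(\frac1\kappa+\frac{N-1}{k-1}\right)^{-1/2}.
\label{eq:main_gen}
\end{equation}
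If the algorithm is permutation invariant, then also
\begin{equation}
I(S;W)\le\frac{k-1}{2}\log\left(1+\frac{(N-1)\kappa}{k-1}\right)+\frac\kappa2+\gamma\min\{N\gamma^2,3k\}.
\label{eq:main_mi}
\end{equation}
\end{theorem}

The second theorem gives matching upper and lower bounds for each data distribution. Fix $P_Z$, $N$, and the privacy guarantee. Let $\gen^\star$ be the supremum of $|\bE[\gen(W,S)]|$ over all private algorithms and all losses of variance at most one. Let $I^\star$ be the supremum of $I(S;W)$ over all permutation-invariant private algorithms. Define
\begin{equation}
F(t)\triangleq\sup_u\sum_j\frac{t\lambda_j}{1+t\lambda_j},
\qquad
\Lambda(t)\triangleq\sup_u\frac12\sum_j\log(1+t\lambda_j),
\label{eq:FL}
\end{equation}
where $u$ ranges over the maps $\cZ\to\bR^m$, $m\ge1$, whose image has Euclidean diameter at most one, and the $\lambda_j$ are the eigenvalues of $\Cov(u(Z))$.

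\begin{theorem}
\label{th:sharp}
Let $P_Z=(p_a)_{a\in\cZ}$ be any distribution on a finite or countable alphabet, let $N\ge1$, and let $0<\gamma\le1$. All implicit constants below are universal.
\begin{enumerate}
\item Under either $\gamma$-DP or $\gamma$-GDP,
\begin{equation}
N(\gen^\star)^2\asymp\sum_{a:\,p_a\le1/2}\min\{1,N\gamma^2p_a\},
\qquad
I^\star\asymp\sum_{a:\,p_a\le1/2}\log(1+N\gamma^2p_a).
\label{eq:order}
\end{equation}
\item Under $\mu$-GDP,
\begin{equation}
N(\gen^\star)^2=(1+O(\mu))\,F(N\mu^2),
\qquad
I^\star=(1+O(\mu))\,\Lambda(N\mu^2).
\label{eq:exact}
\end{equation}
\item Under $\mu$-GDP, the suprema over all distributions on $k$ symbols are
\begin{equation}
\sup_{P_Z}\gen^\star=(1+O(\mu))\sqrt{\frac{k-1}{N+2k/\mu^2}},
\qquad
\sup_{P_Z}I^\star=(1+O(\mu))\frac{k-1}{2}\log\left(1+\frac{N\mu^2}{2k}\right).
\label{eq:worst}
\end{equation}
\end{enumerate}
\end{theorem}

We also show that~\eqref{eq:main_gen} remains optimal within the smaller class of sub-Gaussian losses used in~\cite{rbs}. For $\gamma\le1$, it is attained there up to a universal constant. Under $\mu$-GDP, it is attained up to a factor $1-o(1)$ as $k\to\infty$ and $\mu\to0$, however $N$ varies.

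Sections~\ref{sec:notation}--\ref{sec:prelim} contain the notation, the setting, and the background. Section~\ref{sec:main} develops the results that lead to the two theorems, and Section~\ref{sec:discussion} compares them with earlier bounds. The proofs of the lemmas, propositions, and claims are collected in the Appendix.

\section{Notation}
\label{sec:notation}

We write $P_X$ for the law of $X$ and $x_+=\max\{x,0\}$. Logarithms are natural. The letter $G$ denotes a standard Gaussian variable or vector, independent of the data, and $\Phi$ is the standard Gaussian distribution function. For a convex function $\phi$ and $P\ll Q$, we let $D_\phi(P\|Q)=\bE_Q[\phi(dP/dQ)]$.

The letter $c$ denotes a positive universal constant whose value may change between occurrences. We write $A\asymp B$ if $B/c\le A\le cB$, and $A=(1+O(\mu))B$ if $|A-B|\le c\mu B$.

\section{Problem Formulation}

An algorithm $\bA$ is a Markov kernel $P_{W|S}$ from datasets $S=(Z_1,\dots,Z_N)\in\cZ^N$ to a measurable hypothesis space $\cW$. Given a loss $\ell:\cW\times\cZ\to\bR$, its generalization error is
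\[
\gen(W,S)\triangleq\sum_{a\in\cZ}p_a\,\ell(W,a)-\frac1N\sum_{i=1}^N\ell(W,Z_i).
\]

\begin{assumption}
The samples are i.i.d.\ with law $P_Z=(p_a)$ on a finite or countable alphabet of size $k\ge2$. We set $d\triangleq k-1$.
\end{assumption}

The bounds of Theorem~\ref{th:explicit} are non-decreasing in $k$, so we discard the symbols with $p_a=0$.

\begin{assumption}
\label{ass:loss}
The loss satisfies $\bE_{w\sim P_W}[\Var_{P_Z}(\ell(w,Z))]\le\sigma^2$.
\end{assumption}

This holds if the loss is $\sigma$-sub-Gaussian, that is, if $\log\bE[e^{\lambda(\ell(w,Z)-\bE\ell(w,Z))}]\le\lambda^2\sigma^2/2$ for all $w$ and $\lambda$.

We call $\bA$ \emph{permutation invariant} if $P_{W|S=s}$ depends only on the symbol counts of $s$.

\begin{remark}
\label{rem:shuffle}
Shuffling the dataset uniformly before running $\bA$ makes it permutation invariant. This does not change the joint law of $W$ and the counts, and hence it does not change the law of $\gen(W,S)$. It also preserves $\epsilon$-DP and $\mu$-GDP, since each is equivalent to a family of linear inequalities $P(E)\le e^{\epsilon'}Q(E)+\delta'$ between output laws~\cite{drs}. We therefore assume permutation invariance from now on. This is a restriction only for the statements about $I(S;W)$.
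\end{remark}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Chi-squared and mutual information}

For a random variable $V$, let $r_a(V)\triangleq\bP\{Z_1=a\mid V\}/p_a$. This is the density of $P_{V|Z_1=a}$ with respect to $P_V$, and $\sum_ap_ar_a(V)=1$. With $\psi(r)=r\log r-r+1$,
\[
\chi^2(Z_1;V)\triangleq\sum_ap_a\bE[(r_a(V)-1)^2],
\qquad
I(Z_1;V)=\sum_ap_a\bE[\psi(r_a(V))].
\]
Jensen's inequality gives $I\le\log(1+\chi^2)$. Moreover,
\begin{equation}
-\tfrac16(r-1)_+^3\le\psi(r)-\tfrac12(r-1)^2\le\tfrac12(1-r)_+^3.
\label{eq:psi}
\end{equation}
For $r\ge1$ this follows from $2-r\le\psi''(r)\le1$, and for $r\le1$ from $\psi(1-x)=\sum_{j\ge2}x^j/(j(j-1))$.

Let $\cH$ be the space of zero-mean functions in $L^2(P_Z)$. For a unit vector $f\in\cH$, define
\[
\rho(f;V)\triangleq\bE\big[\bE[f(Z_1)\mid V]^2\big]\in[0,1].
\]
This is the largest squared correlation between $f(Z_1)$ and a function of $V$. If $(f_j)$ is any orthonormal basis of $\cH$, and $e_a$ is the standardized indicator of the symbol $a$, then
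\begin{equation}
\chi^2(Z_1;V)=\sum_j\rho(f_j;V)=\sum_a(1-p_a)\,\rho(e_a;V).
\label{eq:parseval}
\end{equation}
The first equality is Parseval's identity for $a\mapsto r_a(V)-1$. The second holds because $\bE[e_a(Z_1)\mid V]=\sqrt{p_a/(1-p_a)}\,(r_a(V)-1)$.

\subsection{Partially revealed datasets}

For $1\le n\le N$, consider an observer who sees the hypothesis and all but the first $n$ samples:
\[
V_n\triangleq(W,Z_{n+1},\dots,Z_N),\qquad
\chi_n^2\triangleq\chi^2(Z_1;V_n),\qquad
I_n\triangleq I(Z_1;V_n).
\]
By permutation invariance, $(Z_i,V_n)$ has the same law for all $i\le n$. The chain rule and the independence of the samples then give
\begin{equation}
I(S;W)=\sum_{n=1}^NI(Z_n;W\mid Z_{n+1},\dots,Z_N)=\sum_{n=1}^NI_n.
\label{eq:chain}
\end{equation}
Privacy controls $\chi_1^2$, whereas generalization is governed by $\chi_N^2$.

\begin{claim}
\label{cl:gen}
If $\chi_N<\infty$, the largest value of $|\bE[\gen(W,S)]|$ over the losses in Assumption~\ref{ass:loss} is $\sigma\chi_N$. It is attained by a non-negative loss.
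\end{claim}
\begin{IEEEproof}
See Appendix~\ref{app:claims}.
\end{IEEEproof}

\subsection{Privacy mechanisms}

Let $P$ and $Q$ be the output laws on two datasets that differ in one position. The algorithm is $\epsilon$-DP if $P\le e^\epsilon Q$ for all such pairs. It is $\mu$-GDP if the trade-off curve between the two errors in testing $P$ against $Q$ always lies above that of $\mathcal N(0,1)$ against $\mathcal N(\mu,1)$. In that case, by Blackwell's theorem~\cite[Theorem~2.10]{drs}, $(P,Q)$ is the image of the Gaussian pair under a Markov kernel. Thus $P$ and $Q$ are mutually absolutely continuous and, for every convex $\phi$,
\begin{equation}
D_\phi(P\|Q)\le\bE[\phi(Y)],\qquad Y\triangleq e^{\mu G-\mu^2/2}.
\label{eq:blackwell}
\end{equation}
Since $\bE[Y^j]=e^{j(j-1)\mu^2/2}$, we have for $\mu\le1$ that
\begin{equation}
\bE[(Y-1)^2]\le\mu^2+c\mu^4,\qquad
\bE[(Y-1)^4]\le c\mu^4,\qquad
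\bE[Y(Y-1)^2]\le c\mu^2.
\label{eq:Y}
\end{equation}

\begin{claim}
\label{cl:priv}
For all $a$ and $n$, $\epsilon$-DP implies $e^{-\epsilon}\le r_a(V_n)\le e^\epsilon$ almost surely, and $\mu$-GDP implies $\bE[\phi(r_a(V_n))]\le\bE[\phi(Y)]$ for every convex $\phi$. Furthermore, if $\mu\le1$, every $(\mu/2)$-DP algorithm is $\mu$-GDP.
\end{claim}
\begin{IEEEproof}
See Appendix~\ref{app:claims}.
\end{IEEEproof}

Our lower bounds use two standard mechanisms. The \emph{Laplace histogram} adds independent Laplace noise of variance $8/\epsilon^2$ to every symbol count, and is $\epsilon$-DP~\cite{dworkroth}. For $u$ as in~\eqref{eq:FL}, the \emph{Gaussian mechanism}
\begin{equation}
W=\mu\sum_{i=1}^Nu(Z_i)+G
\label{eq:gauss}
\end{equation}
is $\mu$-GDP~\cite{drs}.

\section{Main Results}
\label{sec:main}

We first state the inequality on which the analysis rests. We then apply it to stable algorithms and to private ones, and finally show that the bounds are attained.

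\subsection{Auxiliary lemma}

Let $h_n(x)\triangleq x/(1+(n-1)x)$. This function is concave and increasing on $[0,\infty)$, and $1/h_n(x)=1/x+n-1$.

\begin{lemma}
\label{lem:key}
For every permutation-invariant algorithm, every unit vector $f\in\cH$, and every $n\le N$,
\[
\rho(f;V_n)\le h_n\big(\rho(f;V_1)\big).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:key}.
\end{IEEEproof}

The idea is that a predictor of $f(Z_1)$ based on $V_n$ is equally correlated with $f(Z_2),\dots,f(Z_n)$. An observer who knows those samples can subtract their contribution and obtain a better predictor. Stability limits how good that predictor can be.

We will use the following elementary relations, valid for $x\ge0$:
\begin{equation}
\frac{x}{1+nx}\le\log(1+h_n(x))\le h_n(x)\le\frac{(1+x)x}{1+nx},
\qquad
\sum_{n=1}^N\log(1+h_n(x))=\log(1+Nx).
\label{eq:h}
\end{equation}
The sum telescopes because $1+h_n(x)=(1+nx)/(1+(n-1)x)$.

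\subsection{Upper bounds for stable algorithms}

Summing Lemma~\ref{lem:key} over a basis gives the next result, which does not require privacy.

\begin{proposition}
\label{prop:chi}
If $k<\infty$ and $\chi_1^2\le b$ for some $b>0$, then
\[
\chi_n^2\le\left(\frac1b+\frac{n-1}{d}\right)^{-1}\quad\text{for all }n\le N,
\qquad
I(S;W)\le d\log\left(1+\frac{Nb}{d}\right).
\]
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:chi}.
\end{IEEEproof}

By~\eqref{eq:parseval}, $b=d$ is always allowed. This choice recovers both the folklore bound $\sigma\sqrt{d/N}$ and the bound $I(S;W)\le d\log(N+1)$ of~\cite{rbs}. A similar statement, with a weaker constant, holds under stability in relative entropy.

\begin{proposition}
\label{prop:kl}
If $k<\infty$ and $I_1\le\beta$ for some $\beta>0$, then $I_n\le\big(\frac1\beta+\frac{n-1}{2k}\big)^{-1}$ for all $n\le N$. One may take $\beta=\epsilon^2/8$ under $\epsilon$-DP and $\beta=\mu^2/2$ under $\mu$-GDP.
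\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:kl}.
\end{IEEEproof}

For $\sigma$-sub-Gaussian losses, $|\bE[\gen(W,S)]|\le\sqrt{2\sigma^2I_N}$ by~\cite{bzv}. Hence, for every $N\ge2$, Proposition~\ref{prop:kl} strictly improves both alphabet-free bounds, $\sigma\sqrt{2\beta}$ and $I(S;W)\le N\beta$.

\subsection{Upper bounds for private algorithms}

To apply Proposition~\ref{prop:chi} without losing a constant, we need a sharp bound on $\chi_1^2$.

\begin{lemma}
\label{lem:local}
Every $\epsilon$-DP or $\mu$-GDP algorithm satisfies $\chi_1^2\le\kappa$, with $\kappa$ as in~\eqref{eq:kappa}. The case $k=\infty$ is included.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:local}.
\end{IEEEproof}

The constant $\sinh^2(\epsilon/2)$ is familiar from locally private estimation~\cite{yebarg,oue}. The function $\eta$ appears in~\cite{drs} in the analysis of subsampling. Remark~\ref{rem:shuffle}, Claim~\ref{cl:gen}, Proposition~\ref{prop:chi}, and Lemma~\ref{lem:local} together prove~\eqref{eq:main_gen}.

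For private algorithms, $I_n$ is close to $\chi_n^2/2$. The next lemma controls the difference. Let
\[
\theta_{a,n}\triangleq\min\{\gamma,(np_a)^{-1/2}\},\qquad
\cZ_0\triangleq\{a:p_a\le1/2\}.
\]

\begin{lemma}
\label{lem:moments}
For every $\gamma$-DP or $\gamma$-GDP algorithm,
\begin{equation}
\bE[(1-r_a(V_n))_+^3]\le2\theta_{a,n}^3,
\qquad
\sum_{n=1}^Np_a\theta_{a,n}^3\le\gamma\min\{N\gamma^2p_a,3\}.
\label{eq:third}
\end{equation}
If $\gamma\le1$ and $\alpha\in\{2,3\}$, then also
\begin{equation}
\sum_{a\in\cZ}p_a\bE\big[|r_a(V_n)-1|^\alpha\big]\le c\sum_{a\in\cZ_0}p_a\theta_{a,n}^\alpha.
\label{eq:moments}
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:moments}.
\end{IEEEproof}

From~\eqref{eq:psi}, \eqref{eq:chain}, and~\eqref{eq:third},
\[
I(S;W)\le\frac12\sum_{n=1}^N\chi_n^2+\gamma\min\{N\gamma^2,3k\}.
\]
By Proposition~\ref{prop:chi} and Lemma~\ref{lem:local}, the sum is at most $\kappa+\int_0^{N-1}(1/\kappa+x/d)^{-1}\mathrm{d}x=\kappa+d\log(1+(N-1)\kappa/d)$. This proves~\eqref{eq:main_mi} and completes Theorem~\ref{th:explicit}.

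\subsection{Matching bounds for every distribution}

\begin{proposition}
\label{prop:order}
Let $\gamma\le1$ and $M_n\triangleq\sum_{a\in\cZ_0}\min\{\gamma^2p_a,1/n\}$. Every $\gamma$-DP or $\gamma$-GDP algorithm satisfies $I_n\le\chi_n^2\le cM_n$ for all $n\le N$. The Laplace histogram with $\epsilon=\gamma/2$, which belongs to both classes, satisfies $\chi_n^2\ge I_n\ge M_n/c$ for all $n\le N$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:order}.
\end{IEEEproof}

The case $n=N$ and Claim~\ref{cl:gen} give the first half of~\eqref{eq:order}. The second half follows from~\eqref{eq:chain}, since~\eqref{eq:h} implies $\sum_{n\le N}\min\{x,1/n\}\asymp\log(1+Nx)$ for $0<x\le1$.

Under GDP we can identify the extremal algorithms. The densities $r_a(V_1)$ of any $\mu$-GDP algorithm form a set of diameter at most $(1+c\mu)\mu$ in a Hilbert space. This set defines a Gaussian mechanism, which by Lemma~\ref{lem:key} overfits essentially as much as the original algorithm, or more.

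\begin{proposition}
\label{prop:gauss}
Let $\mu\le1$. Every $\mu$-GDP algorithm satisfies
\[
N\chi_N^2\le(1+c\mu)F(N\mu^2),
\qquad
\frac12\sum_{n=1}^N\chi_n^2\le(1+c\mu)\Lambda(N\mu^2).
\]
The suprema of the two left-hand sides over the mechanisms~\eqref{eq:gauss} are at least $F(N\mu^2)$ and $\Lambda(N\mu^2)/(1+\mu^2)$, respectively.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:gauss}.
\end{IEEEproof}

With Claim~\ref{cl:gen}, this gives the first half of~\eqref{eq:exact}. For the second half, \eqref{eq:psi}, \eqref{eq:chain}, and Lemma~\ref{lem:moments} show that every $\mu$-GDP algorithm has
\[
\Big|I(S;W)-\frac12\sum_{n=1}^N\chi_n^2\Big|
\le c\mu\sum_{a\in\cZ_0}\min\{1,N\mu^2p_a\}
\overset{(a)}{\le}c\mu F(N\mu^2)
\overset{(b)}{\le}c\mu\Lambda(N\mu^2),
\]
where $(a)$ uses the first halves of~\eqref{eq:order} and~\eqref{eq:exact}, and $(b)$ uses $x/(1+x)\le\log(1+x)$.

Finally, on $k$ symbols, $\Cov(u(Z))$ has rank at most $d$ and trace
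\[
\frac12\sum_{a\ne b}p_ap_b\|u(a)-u(b)\|^2\le\frac12\Big(1-\sum_ap_a^2\Big)\le\frac{d}{2k}.
\]
By concavity, $F(t)\le dt/(2k+t)$ and $\Lambda(t)\le\frac d2\log(1+\frac{t}{2k})$. Both are equalities when $P_Z$ is uniform: the vertices of a regular simplex of unit side give $d$ eigenvalues equal to $1/(2k)$. This proves~\eqref{eq:worst} and completes Theorem~\ref{th:sharp}.

The extremal loss in Claim~\ref{cl:gen} need not be $\sigma$-sub-Gaussian. Our last result deals with that smaller class, and with the constant for $\epsilon$-DP.

\begin{proposition}
\label{prop:subg}
Let $P_Z$ be uniform on $k$ symbols, and let $U$ be the right-hand side of~\eqref{eq:main_gen}.
\begin{enumerate}
\item For either privacy notion and all $N$, $k$, and $\gamma\le1$, there are a private algorithm and a loss with values in $\{0,2\sigma\}$ such that $|\bE[\gen(W,S)]|\ge U/c$.
\item If $k\to\infty$ and $\mu\to0$, with $N$ varying arbitrarily, there are $\mu$-GDP algorithms and non-negative $\sigma$-sub-Gaussian losses such that $|\bE[\gen(W,S)]|\ge(1-o(1))U$.
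\item Under $\epsilon$-DP, $\gen^\star\ge\sqrt{d/(N+8k/\epsilon^2)}$. Moreover, $\gen^\star\to\sinh(\epsilon/2)$ if $\epsilon$ is fixed and $N/k\to0$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:subg}.
\end{IEEEproof}

By the third part, for any fixed $\epsilon$, the bound~\eqref{eq:main_gen} is asymptotically exact under Assumption~\ref{ass:loss} both when $N/k\to0$ and when $N/k\to\infty$.

\subsubsection{A clarifying example}

Suppose that the records are words from an unbounded vocabulary, with frequencies $p_a\propto a^{-2}$ for $a=1,2,\dots$. The bounds that involve $k$ are infinite, and the bound $\sigma\epsilon/2$ does not decrease with $N$. For $N^{-1/2}\le\gamma\le1$, \eqref{eq:order} gives
\[
\gen^\star\asymp\gamma^{1/2}N^{-1/4},\qquad I^\star\asymp\gamma\sqrt N.
\]
The role of $k$ is played by the number of words whose count fluctuates by more than the privacy noise, that is, with $\sqrt{Np_a}\ge1/\gamma$.

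\section{Discussion and Final Remarks}
\label{sec:discussion}

\subsection{Applications}

\subsubsection{Other stable algorithms}

If the relative entropy between the output laws on neighboring datasets is at most $\beta$, then $I_1\le\beta$ by convexity. Proposition~\ref{prop:kl} therefore covers R\'enyi and concentrated differential privacy, and it needs no group privacy property.

\subsubsection{Losses of low dimension}

Lemma~\ref{lem:key} treats each direction in $\cH$ separately. Suppose that every centered loss $\ell(w,\cdot)-\bE[\ell(w,Z)]$ is within $L^2(P_Z)$-distance $\delta$ of a fixed $m$-dimensional subspace of $\cH$. For an orthonormal basis of that subspace, $\sum_{j\le m}\rho(f_j;W)\le mh_N(\kappa/m)$ by Lemmas~\ref{lem:key} and~\ref{lem:local}. Splitting the inner product in~\eqref{eq:inner} along the subspace and its complement gives
\[
\big|\bE[\gen(W,S)]\big|\le\sigma\left(\frac1\kappa+\frac{N-1}{m}\right)^{-1/2}+\delta\sqrt\kappa,
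\]
even if $k=\infty$.

\subsection{Comparison with current bounds}

\begin{table}[ht]
\centering
\caption{Bounds for permutation-invariant $\epsilon$-DP algorithms ($\epsilon\le1$) and $\sigma$-sub-Gaussian losses}
\label{tab}
\begin{tabular}{lcc}
\toprule
Based on & $I(S;W)$ & $|\bE[\gen(W,S)]|/\sigma$\\
\midrule
Covering all types~\cite{rbs,liu} & $O(k\log(2+\epsilon N/k))$ & $O\big(\sqrt{k\log(2+\epsilon N/k)/N}\big)$\\
Covering typical types~\cite{rbs,liu} & $O(k\log(1+\epsilon\sqrt{N\log N}))$ & $O\big(\sqrt{k\log(1+\epsilon\sqrt{N\log N})/N}\big)$\\
Privacy alone & $N\epsilon^2/8$ & $\epsilon/2$\\
Alphabet alone & $O(k\log(2+N/k))$ & $\sqrt{(k-1)/N}$\\
This work & $\Theta(k\log(1+N\epsilon^2/k))$ & $\big(\sinh^{-2}(\epsilon/2)+\frac{N-1}{k-1}\big)^{-1/2}$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab} lists the bounds for $\epsilon$-DP. Compared with~\eqref{eq:old}, the bound~\eqref{eq:main_gen} has no logarithm. It also drops the assumptions of permutation invariance, sub-Gaussian tails, and a restricted privacy parameter. Compared with the better of the two bounds that use a single effect, it gains a factor that tends to $\sqrt2$ when $\epsilon\to0$ and $N\epsilon^2=4(k-1)$. By Proposition~\ref{prop:subg}, a bound in terms of $N$, $k$, and $\epsilon$ can gain no more than a constant. Unbounded gains come from using the distribution, as in~\eqref{eq:order}.

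For the mutual information, the worst-case order itself improves. If $\epsilon=1/k$ and $N=\lceil k^3\log k\rceil$, then every earlier entry of Table~\ref{tab} is of order $k\log k$, whereas the true worst case is of order $k\log\log k$.

\subsubsection{A numerical example}

Take the parameters $k=100$, $N=5000$, and $\epsilon=0.6$ from~\cite{rbs}, with the zero-one loss, so that $\sigma=1/2$. The best value given by~\cite[Propositions~1--4]{rbs} is $0.22$. Privacy alone gives $0.15$, the alphabet alone gives $0.070$, and~\eqref{eq:main_gen} gives $0.064$. By Proposition~\ref{prop:subg}, no bound that holds under Assumption~\ref{ass:loss} for all distributions can be below $0.058$.

\subsection{Future work}

We have not determined the exact constant for $\epsilon$-DP when $N\epsilon^2$ and $k$ are comparable. As $\epsilon\to0$, our upper and lower bounds on the worst-case generalization error differ by a factor of at most $\sqrt{2k/(k-1)}+o(1)$. The exact constant for sub-Gaussian losses on a fixed small alphabet is also left open. Finally, our bounds are averages over the dataset. They do not replace the per-dataset and maximal leakage bounds of~\cite{rbs,liu}, and a high-probability counterpart of Lemma~\ref{lem:key} would be of interest.

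\appendix

\subsection{Proof of Lemma~\ref{lem:key}}
\label{app:key}

Write $\rho=\rho(f;V_n)$ and $\bar\rho=\rho(f;V_1)$. We may assume that $\rho>0$. Let $g=\bE[f(Z_1)\mid V_n]$. Since $(Z_i,V_n)$ has the same law for all $i\le n$, we have $\bE[gf(Z_i)]=\bE[g^2]=\rho$ for these $i$. Define
\[
\tilde g\triangleq g-\rho\sum_{i=2}^nf(Z_i),
\]
which is a function of $V_1$. The variables $f(Z_i)$ are orthonormal, so
\[
\bE[\tilde gf(Z_1)]=\rho,
\qquad
\bE[\tilde g^2]=\rho-2(n-1)\rho^2+(n-1)\rho^2=\rho-(n-1)\rho^2.
\]
By the Cauchy--Schwarz inequality,
\[
\rho^2=\big(\bE\big[\tilde g\,\bE[f(Z_1)\mid V_1]\big]\big)^2\le\bar\rho\,\big(\rho-(n-1)\rho^2\big).
\]
Dividing by $\rho$ gives $\rho\,(1+(n-1)\bar\rho)\le\bar\rho$.
\hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:chi}}
\label{app:chi}

Let $f_1,\dots,f_d$ be an orthonormal basis of $\cH$. By~\eqref{eq:parseval}, Lemma~\ref{lem:key}, and the concavity and monotonicity of $h_n$,
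\[
\chi_n^2\le\sum_{j=1}^dh_n\big(\rho(f_j;V_1)\big)\le d\,h_n(b/d)=\left(\frac1b+\frac{n-1}{d}\right)^{-1}.
\]
Hence $I_n\le\log(1+d\,h_n(b/d))\le d\log(1+h_n(b/d))$. We conclude by summing over $n$ with~\eqref{eq:chain} and~\eqref{eq:h}.
\hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:kl}}
\label{app:kl}

Fix a symbol $a$, and write $p=p_a$, $D_n=D_{\mathrm{KL}}(P_{V_n|Z_1=a}\|P_{V_n})$, and $x_n=pD_n$. Since $r_a\le1/p$, we have $x_n\le p\log(1/p)\le1$.

For $n\ge2$ we have $V_{n-1}=(V_n,Z_n)$, and the chain rule gives
\[
D_{n-1}-D_n=D_{\mathrm{KL}}\big(P_{V_n,Z_n|Z_1=a}\,\big\|\,P_{V_n|Z_1=a}\times P_{Z_n|V_n}\big).
\]
The event $\{Z_n=a\}$ has probability $p$ under the first law. By symmetry, $\bP\{Z_n=a\mid V_n\}=p\,r_a(V_n)$. So under the second law the event has probability $p\,\bE[r_a(V_n)\mid Z_1=a]$, which is at least $pe^{D_n}$ by Jensen's inequality. Therefore,
\begin{align*}
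D_{n-1}-D_n
&\overset{(a)}{\ge}-pD_n-(1-p)\log\left(1-\frac{p(e^{D_n}-1)}{1-p}\right)\\
&\overset{(b)}{\ge}p(e^{D_n}-1-D_n)+\frac{p^2D_n^2}{2}
\ge\frac{pD_n^2}{2}\left(1+\frac{D_n}{3}+p\right),
\end{align*}
where $(a)$ is data processing together with the monotonicity of the binary divergence, and $(b)$ uses $-\log(1-y)\ge y+y^2/2$.

Since $x_n\le1$, we have $D_n/3+p\ge2\sqrt{x_n/3}\ge x_n$ and $1+x_n\ge(1-x_n/2)^{-1}$. Multiplying the last display by $p$ yields
\[
x_{n-1}\ge x_n+\frac{x_n^2/2}{1-x_n/2}=\frac{x_n}{1-x_n/2}.
\]
Thus $1/x_n\ge1/x_{n-1}+1/2$ whenever $x_n>0$, and so $x_n\le2h_n(x_1/2)$. The sum of $x_n$ over the symbols is $I_n$. Concavity then gives $I_n\le2k\,h_n(\beta/(2k))$, which is the stated bound.

Under $\mu$-GDP, Claim~\ref{cl:priv} gives $I_1\le\bE[\psi(Y)]=\mu^2/2$. Under $\epsilon$-DP, for almost every $v$, the function $a\mapsto\log r_a(v)$ takes values in an interval of length $\epsilon$. Its mean under $P_{Z_1|V_1=v}$ is $D=D_{\mathrm{KL}}(P_{Z_1|V_1=v}\|P_Z)$. Hoeffding's lemma gives $1=\bE[e^{-\log r_{Z_1}(v)}\mid V_1=v]\le e^{-D+\epsilon^2/8}$. Hence $I_1\le\epsilon^2/8$.
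\hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:local}}
\label{app:local}

We already know that $\chi_1^2\le d$. Condition on $(Z_2,\dots,Z_N)=z$, and let
\begin{equation}
P_a\triangleq P_{W|S=(a,z)},\qquad
\bar P\triangleq\sum_ap_aP_a,\qquad
r_a\triangleq\frac{dP_a}{d\bar P}.
\label{eq:cond}
\end{equation}
Then $W\sim\bar P$ and $r_a(V_1)=r_a(W)$. Under either privacy notion, all the $r_a$ are positive $\bar P$-almost everywhere. For a fixed $w$, let $R=r_Z(w)$ with $Z\sim P_Z$, so that $\bE[R]=1$. It suffices to bound $\int\Var(R)\,d\bar P$ for every $z$.

\subsubsection{$\epsilon$-DP algorithms}

For almost every $w$, $R$ lies in $[y,e^\epsilon y]$, where $y=\inf_ar_a(w)$. Taking the expectation of $(e^\epsilon y-R)(R-y)\ge0$ and maximizing over $y$ gives
\[
\Var(R)\le(e^\epsilon y-1)(1-y)\le\frac{(e^\epsilon+1)^2}{4e^\epsilon}-1=\sinh^2(\epsilon/2).
\]

\subsubsection{$\mu$-GDP algorithms}

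By Claim~\ref{cl:priv}, $\bE[R^2]<\infty$ for almost every $w$. Let $R'$ be an independent copy of $R$, and let $\zeta(y)=\bE[(R-y)_+^2]$. Then $\Var(R)=\bE[(R-R')_+^2]=\bE[\zeta(R')]$. The function $\zeta(y)/y$ is non-increasing for $y>0$, so
\[
\zeta(y)-\frac{\zeta(y)}{y}=\frac{\zeta(y)}{y}(y-1)\le\zeta(1)(y-1).
\]
Setting $y=R'$ and taking expectations, we obtain
\[
\Var(R)\le\bE\left[\frac{\zeta(R')}{R'}\right]=\sum_{a\ne b}p_ap_b\frac{(r_a-r_b)_+^2}{r_b}.
\]
The $\bar P$-integral of the last fraction is $D_\phi(P_a\|P_b)$ for the convex function $\phi(x)=(x-1)_+^2$. By~\eqref{eq:blackwell}, it is at most
\[
\bE\big[(Y^2-2Y+1)\one\{G>\mu/2\}\big]=e^{\mu^2}\Phi(3\mu/2)-2\Phi(\mu/2)+\Phi(-\mu/2)=\eta(\mu).
\]
Finally, $\sum_{a\ne b}p_ap_b\le1-1/k$.
\hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:moments}}
\label{app:moments}

Write $r_a=r_a(V_n)$ and $\nu=np_a$. Let $B\sim\mathrm{Bin}(n,p_a)$ count the symbol $a$ among $Z_1,\dots,Z_n$. By symmetry, $r_a=\bE[B/\nu\mid V_n]$. Hence, for every convex $\phi$,
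\begin{equation}
\bE[\phi(r_a)]\le\bE[\phi(B/\nu)].
\label{eq:convex}
\end{equation}

\subsubsection{Proof of~\eqref{eq:third}}

For $\lambda>0$, we have $\bE[e^{\lambda(\nu-B)}]\le e^{\nu(e^{-\lambda}-1+\lambda)}\le e^{\nu\lambda^2/2}$ and $x_+^3\le(3/(e\lambda))^3e^{\lambda x}$. The choice $\lambda=\sqrt{3/\nu}$ and~\eqref{eq:convex} give
\[
\bE[(1-r_a)_+^3]\le(3/e)^{3/2}\nu^{-3/2}\le2\nu^{-3/2}.
\]
The bound $2\gamma^3$ is trivial if $\gamma>1$. Under $\epsilon$-DP it follows from $1-r_a\le1-e^{-\epsilon}\le\epsilon$. Under $\mu$-GDP with $\mu\le1$, we have $1-Y\le-\log Y\le\mu(1/2-G)$, and Claim~\ref{cl:priv} gives
\[
\bE[(1-r_a)_+^3]\le\mu^3\,\bE[(1/2-G)_+^3]
=\mu^3\left(\tfrac{13}{8}\Phi(\tfrac12)+\tfrac94\Phi'(\tfrac12)\right)<1.92\mu^3.
\]

The sum in~\eqref{eq:third} is clearly at most $Np_a\gamma^3$. It is also a lower Riemann sum of a non-increasing function, and so it is at most $\int_0^\infty\min\{\gamma^3,x^{-3/2}\}\,\mathrm{d}x=3\gamma$.

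\subsubsection{Proof of~\eqref{eq:moments}}

Claim~\ref{cl:priv} and~\eqref{eq:Y} give $\bE[(r_a-1)^4]\le c\gamma^4$. If $\theta_{a,n}<\gamma$, then $\nu>1$ and $\bE[(B-\nu)^4]\le3\nu^2+\nu\le4\nu^2$, so~\eqref{eq:convex} gives $\bE[(r_a-1)^4]\le4/\nu^2$. In both cases the fourth moment is at most $c\theta_{a,n}^4$. Therefore $\bE[|r_a-1|^\alpha]\le c\theta_{a,n}^\alpha$.

At most one symbol $b$ lies outside $\cZ_0$. For it, $r_b-1=-\sum_{a\in\cZ_0}(p_a/p_b)(r_a-1)$, and the weights $p_a/p_b$ sum to less than one. By convexity, $p_b|r_b-1|^\alpha\le\sum_{a\in\cZ_0}p_a|r_a-1|^\alpha$. So this symbol at most doubles the sum over $\cZ_0$.
\hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:order}}
\label{app:order}

The upper bound is~\eqref{eq:moments} with $\alpha=2$, because $p_a\theta_{a,n}^2=\min\{\gamma^2p_a,1/n\}$.

For the Laplace histogram, $V_n$ determines the noisy count of each symbol $a$ among the first $n$ samples. With $v_a=p_a(1-p_a)$, the squared correlation between this count and $e_a(Z_1)$ is $v_a/(nv_a+8/\epsilon^2)$. For $a\in\cZ_0$ we have $1-p_a\ge1/2$, so~\eqref{eq:parseval} gives
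\[
\chi_n^2\ge\frac12\sum_{a\in\cZ_0}\frac{p_a}{np_a+16/\epsilon^2}\ge\frac{M_n}{c}.
\]
By Claim~\ref{cl:priv}, $r_a(V_n)\le e$. Since $\psi''\ge1/e$ on $(0,e]$, it follows that $I_n\ge\chi_n^2/(2e)$.
\hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:gauss}}
\label{app:gauss}

\subsubsection{The densities have small diameter}

In the notation of~\eqref{eq:cond}, the bound $r_b\le1+(r_b-1)_+$ and the Cauchy--Schwarz inequality give
\begin{align*}
\bE_{\bar P}[(r_a-r_b)^2]
&=\bE_{P_b}\big[(r_a/r_b-1)^2\,r_b\big]\\
&\le\bE_{P_b}\big[(r_a/r_b-1)^2\big]
+\Big(\bE_{P_b}\big[(r_a/r_b-1)^4\big]\;\bE_{\bar P}\big[r_b(r_b-1)_+^2\big]\Big)^{1/2}.
\end{align*}
The first two expectations on the last line are divergences $D_\phi(P_a\|P_b)$. The third is $D_\phi(P_b\|\bar P)$ for the convex function $\phi(x)=x(x-1)_+^2$, and it is at most $\sum_{a'}p_{a'}D_\phi(P_b\|P_{a'})$. Applying~\eqref{eq:blackwell} and~\eqref{eq:Y}, and averaging over $z$, we obtain
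\begin{equation}
\bE\big[(r_a(V_1)-r_b(V_1))^2\big]\le\Delta^2\triangleq(1+c\mu)\mu^2
\quad\text{for all }a,b.
\label{eq:diam}
\end{equation}

\subsubsection{Upper bounds}

Define $T:\cH\to L^2(P_{V_1})$ by $Tf=\bE[f(Z_1)\mid V_1]$. Its squared Hilbert--Schmidt norm is $\chi_1^2$, which is finite by Lemma~\ref{lem:local}. Hence $\cH$ has an orthonormal basis $(f_j)$ of eigenvectors of $T^*T$, with eigenvalues $\rho_j=\rho(f_j;V_1)$.

For $\rho_j>0$, the functions $g_j=Tf_j/\sqrt{\rho_j}$ are orthonormal, have zero mean, and satisfy
\[
\bE[g_j(V_1)\,r_a(V_1)]=\bE[g_j(V_1)\mid Z_1=a]=(T^*g_j)(a)=\sqrt{\rho_j}\,f_j(a).
\]
Bessel's inequality and~\eqref{eq:diam} now give
\[
\sum_j\rho_j\big(f_j(a)-f_j(b)\big)^2\le\Delta^2\quad\text{for all }a,b.
\]
Averaging over $a$ and $b$ shows that $\rho_j\le\Delta^2$. Moreover, for every finite $m\le d$, the map $u=\Delta^{-1}(\sqrt{\rho_j}f_j)_{j\le m}$ is admissible in~\eqref{eq:FL}, with eigenvalues $\rho_j/\Delta^2$. Taking the supremum over $m$,
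\[
\sum_j\frac{N\rho_j}{1+N\rho_j}\le F(N\Delta^2),
\qquad
\frac12\sum_j\log(1+N\rho_j)\le\Lambda(N\Delta^2).
\]
By~\eqref{eq:parseval}, Lemma~\ref{lem:key}, and~\eqref{eq:h}, we have $\chi_n^2\le(1+\Delta^2)\sum_j\rho_j/(1+n\rho_j)$. Using~\eqref{eq:h} again for the sum over $n$,
\[
N\chi_N^2\le(1+\Delta^2)F(N\Delta^2),
\qquad
\frac12\sum_{n=1}^N\chi_n^2\le(1+\Delta^2)\Lambda(N\Delta^2).
\]
The stated bounds follow because $F(yt)\le yF(t)$ and $\Lambda(yt)\le y\Lambda(t)$ for $y\ge1$.

\subsubsection{Lower bounds}

Consider~\eqref{eq:gauss}. After a translation and a rotation, we may assume that $u(Z)$ has zero mean and diagonal covariance, with entries $\lambda_j\le1$. The functions $f_j=u_j/\sqrt{\lambda_j}$ with $\lambda_j>0$ are orthonormal in $\cH$. Let $x_j=\mu^2\lambda_j\le\mu^2$.

The variable $V_n$ determines $\mu\sum_{i\le n}u_j(Z_i)+G_j$, whose squared correlation with $f_j(Z_1)$ is $x_j/(1+nx_j)$. Thus~\eqref{eq:parseval} and~\eqref{eq:h} give
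\[
N\chi_N^2\ge\sum_j\frac{Nx_j}{1+Nx_j},
\qquad
\sum_{n=1}^N\chi_n^2\ge\frac{1}{1+\mu^2}\sum_j\log(1+Nx_j).
\]
It remains to take the supremum over $u$.
\hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:subg}}
\label{app:subg}

By scaling, we may take $\sigma=1$. For integrable losses, permutation invariance gives
\begin{equation}
-\bE[\gen(W,S)]=\sum_a\Cov\big(\one\{Z_1=a\},\ell(W,a)\big).
\label{eq:cov}
\end{equation}

\subsubsection{Bounded losses}

Let $W$ be the Laplace histogram with $\epsilon=\gamma/2$. The variable $X=W_a-\one\{Z_1=a\}$ is independent of $Z_1$, and its law does not depend on $a$. Its variance is at most $\tau^2\triangleq N/k+8/\epsilon^2$, and $\tau\ge1$.

By Chebyshev's inequality, an open interval of length $4\tau$ contains $X$ with probability at least $3/4$. That interval is covered by at most $5\tau$ unit intervals. Hence $\bP\{t-1<X\le t\}\ge3/(20\tau)$ for some $t$. For the loss $\ell(w,a)=2\cdot\one\{w_a>t\}$, \eqref{eq:cov} gives
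\[
-\bE[\gen(W,S)]=2(1-1/k)\,\bP\{t-1<X\le t\}\ge\frac{3}{20\tau}.
\]
On the other hand, $\kappa\le d$ implies $U\le\min\{\sqrt\kappa,\sqrt{d/N}\}\le c/\tau$.

\subsubsection{Sub-Gaussian losses}

Let $W_a$ be the count of $a$ plus $\sqrt2G_a/\mu$, with independent $G_a$. This is a rescaled mechanism~\eqref{eq:gauss}, so it is $\mu$-GDP. Let
\[
\tau^2=\Var(W_a)=\frac{Nd}{k^2}+\frac{2}{\mu^2},\qquad
X_a=\frac{W_a-N/k}{\tau}.
\]
By~\eqref{eq:cov}, the loss $\ell_0(W,a)=X_a$ has
\[
-\bE[\gen(W,S)]=\frac{d}{k\tau}=\sqrt{\frac{d}{N+2k^2/(d\mu^2)}}=(1+o(1))\,U.
\]

We now replace $\ell_0$ by a sub-Gaussian loss. Let $t_j=k\int_{(j-1)/k}^{j/k}\Phi^{-1}(x)\,\mathrm{d}x$. Let $j(a)$ be the rank of $X_a$ in increasing order, with ties broken by a fixed rule, and set $\ell(W,a)=t_{j(a)}-t_1\ge0$. For every fixed hypothesis, $t_{j(Z)}$ is distributed as the conditional expectation of $G$ given its quantile cell. By Jensen's inequality, $\ell$ is $1$-sub-Gaussian.

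Let $\hat Q$ be the empirical quantile function of $(X_a)_{a\in\cZ}$. The loss $\ell-\ell_0$ satisfies Assumption~\ref{ass:loss} with variance at most
\[
\bE\Big[\frac1k\sum_a(X_a-t_{j(a)})^2\Big]
\le\delta^2\triangleq\bE\Big[\int_0^1\big(\hat Q(x)-\Phi^{-1}(x)\big)^2\mathrm{d}x\Big],
\]
where we used Jensen's inequality on each cell. By~\eqref{eq:main_gen}, its expected generalization error is at most $\delta U$ in absolute value. The error is linear in the loss, so it remains to show that $\delta\to0$.

For $a\ne b$, the pair $(X_a,X_b)$ is the sum of a Gaussian vector and of independent centered vectors of norm at most $\sqrt2/\tau\le\mu$. Its variances equal one, and its covariance is at most $1/d$ in absolute value. By Lindeberg's theorem, it converges in law to a standard Gaussian pair. Since the $X_a$ are exchangeable, their empirical distribution function at any point $y$ has mean tending to $\Phi(y)$ and variance tending to zero. Therefore $\hat Q(x)\to\Phi^{-1}(x)$ in probability for every $x\in(0,1)$.

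Place the whole sequence on one probability space $\Omega$. Then $\hat Q\to\Phi^{-1}$ in measure on $\Omega\times(0,1)$. Both functions have $L^2$ norm one, because $\bE[X_a^2]=1$. Convergence in measure together with convergence of the norms implies convergence in $L^2$. Thus $\delta\to0$.

\subsubsection{$\epsilon$-DP algorithms}

For the Laplace histogram and a unit vector $f\in\cH$, the statistic $\sum_af(a)W_a$ has variance $N+8k/\epsilon^2$, and its covariance with $f(Z_1)$ is one. By~\eqref{eq:parseval}, $\chi_N^2\ge d/(N+8k/\epsilon^2)$, and Claim~\ref{cl:gen} gives the first assertion.

For the second, we adapt the unary encoding of~\cite{oue}. Let $\xi=1/(e^\epsilon+1)$. Release conditionally independent bits $W_a$, with mean $1/2$ if $a$ occurs in $S$ and mean $\xi$ otherwise. When a symbol appears in the dataset, the probability of an output is multiplied by $1/(2\xi)$ or by $1/(2(1-\xi))$. These numbers lie on opposite sides of one, and their ratio is $e^\epsilon$. A replacement makes at most one symbol appear and at most one disappear, so the algorithm is $\epsilon$-DP.

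We have $\Cov(\one\{Z_1=a\},W_a)=k^{-1}(1-1/k)^N(1/2-\xi)$. As $N/k\to0$, \eqref{eq:parseval} gives
\[
\chi_N^2\ge\frac{(1-1/k)^{2N}(1/2-\xi)^2}{\Var(W_a)}
\longrightarrow\frac{(1/2-\xi)^2}{\xi(1-\xi)}=\sinh^2(\epsilon/2).
\]
The matching upper bound is~\eqref{eq:main_gen}.
\hfill\IEEEQED

\subsection{Proofs of secondary results}
\label{app:claims}

\subsubsection{Proof of Claim~\ref{cl:gen}}

Let $\bar\ell(w,a)=\ell(w,a)-\sum_bp_b\ell(w,b)$. By the Cauchy--Schwarz inequality, $\bE[|\bar\ell(W,Z_1)|]\le\sigma\sqrt{1+\chi_N^2}<\infty$. By symmetry, and since $\sum_ap_a\bar\ell(w,a)=0$,
\begin{equation}
-\bE[\gen(W,S)]=\bE[\bar\ell(W,Z_1)]=\bE\Big[\sum_ap_a\,\bar\ell(W,a)\,(r_a(W)-1)\Big].
\label{eq:inner}
\end{equation}
The Cauchy--Schwarz inequality bounds the absolute value of this expression by $\sigma\chi_N$. If $\chi_N>0$, equality holds for $\ell(w,a)=\sigma r_a(w)/\chi_N$.
\hfill\IEEEQED

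\subsubsection{Proof of Claim~\ref{cl:priv}}

We use the notation of~\eqref{eq:cond}. Under $\epsilon$-DP, $e^{-\epsilon}\bar P\le P_a\le e^\epsilon\bar P$. Under $\mu$-GDP, convexity and~\eqref{eq:blackwell} give $D_\phi(P_a\|\bar P)\le\sum_bp_bD_\phi(P_a\|P_b)\le\bE[\phi(Y)]$. This settles the case $n=1$. The general case follows from $r_a(V_n)=\bE[r_a(V_1)\mid V_n]$ and Jensen's inequality.

The trade-off curve of an $\epsilon$-DP algorithm lies above the polygonal line through $(0,1)$, $(\xi,\xi)$, and $(1,0)$, where $\xi=1/(e^\epsilon+1)$. The Gaussian curve is convex and decreasing, has the same endpoints, and crosses the diagonal at $\Phi(-\mu/2)$. It therefore lies below that line whenever $\xi\ge\Phi(-\mu/2)$. For $\epsilon=\mu/2$ and $\mu\le1$, we have $\xi\ge1/2-\mu/8\ge\Phi(-\mu/2)$.
\hfill\IEEEQED

\end{document}
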